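\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}

\title{Exponential Convergence of the\\ Momentum-Space OPE in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformal block expansion of a momentum-space Wightman 4-point function always converges as a distribution, and in two dimensions it is known to converge pointwise in part of the physical region. We prove pointwise convergence in any dimension $d$, for operators of any spin. For $d\ge3$ and non-null momenta, the expansion converges absolutely to a real-analytic function whenever the exchanged momentum lies in the past of the initial or of the final momentum. The convergence is exponential in the scaling dimension, with an explicit rate that is optimal in forward kinematics. Examples show that no larger open region of exponential convergence is common to all theories, and for $d\le5$ no larger open region of absolute convergence. In particular, the two-dimensional criterion is false for $d\ge3$. Under two further assumptions, exponential convergence extends to $n$-point functions.
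\end{abstract}

\tableofcontents

% =====================================================================
\section{Introduction}
% =====================================================================

This paper concerns the convergence of the operator product expansion (OPE) in Minkowski momentum space, for unitary conformal field theories (CFTs) in any dimension $d\ge2$. Much is known about the individual terms of this expansion, including the Wightman 3-point functions \cite{Bautista,G3pt} and the conformal blocks of scalar operators in general dimension \cite{Gblocks}. There are applications to the bootstrap \cite{GLLM,Nishikawa,Gboot}, to scattering amplitudes \cite{GMP}, and to holographic correlators \cite{Ansari}. Less is known about the sum.

We write the Wightman 4-point function as
\begin{equation}\label{eq:OPE}
\langle0|\tO_4(p_4)\tO_3(p_3)\tO_2(p_2)\tO_1(p_1)|0\rangle
=(2\pi)^d\delta^d(p_1+\dots+p_4)\,W,\qquad W=\sum_\psi W_\psi ,
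\end{equation}
where $W_\psi$ is the contribution of the primary $\psi$, including its OPE coefficients. The momenta flowing between successive operators are
\begin{equation}
p_1,\qquad p=p_1+p_2,\qquad p_1'=-p_4 .
\end{equation}
Let $V_+$ be the open forward light cone, and write $p\prec k$ if $k-p\in V_+$. We work in the region
\begin{equation}
\cP=\{\,p_1,\,p,\,p_1'\in V_+,\quad p_2^2\ne0,\quad p_3^2\ne0\,\}.
\end{equation}
This is the physical region without the null momenta, at which a single block can already be singular.

The sum \eqref{eq:OPE} converges as a distribution \cite{Mack,KQR}. Gillioz, Lu, Luty and Mikaberidze \cite{GLLM} showed that for $d=2$ it converges pointwise when the lightcone components of the momenta obey
\begin{equation}\label{eq:R2}
p_\pm<\max(p_{1\pm},\,p'_{1\pm})\qquad(d=2).
\end{equation}
Their proof compares the explicit blocks with those in position space, and they asked whether there is such a region in higher dimensions. The closest result we know for $d>2$ concerns a form factor with three null momenta. Its expansion was found in Ref.~\cite{GMP} to converge exponentially at fixed spin, which, as noted there, does not by itself control the sum over spins.

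We answer this question. For $d\ge3$ the condition that replaces \eqref{eq:R2} is
\begin{equation}\label{eq:Rd}
p\prec p_1\quad\text{or}\quad p\prec p_1'\qquad(d\ge3).
\end{equation}
Let $\cR$ be the subset of $\cP$ defined by \eqref{eq:R2} or \eqref{eq:Rd}, according to the dimension. We show that in $\cR$ the OPE of any four primaries converges absolutely and exponentially fast, and that $W$ is real analytic. For $d\ge3$ we also find the rate. Define
\begin{equation}\label{eq:rho}
\eta=\max_{n}\frac{n\cdot p}{n\cdot p_1},\qquad
\rho=\begin{cases}\dfrac{\eta}{(1+\sqrt{1-\eta})^2}&\text{if }\eta<1,\\[3mm] 1&\text{otherwise,}\end{cases}
\end{equation}
where $n$ runs over future-directed null vectors. Thus $\rho<1$ exactly when $p\prec p_1$. Define $\rho'$ in the same way from $p_1'$. Then at every point of $\cR$
\begin{equation}\label{eq:rate}
\sum_\psi e^{\kappa\Delta_\psi}\,|W_\psi|<\infty\qquad\text{for all }\kappa<-\log(\rho\rho').
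\end{equation}
Truncating the OPE at dimension $\Delta_*$ therefore leaves an error of order $(\rho\rho')^{(1-\epsilon)\Delta_*}$ for any $\epsilon>0$. This is a momentum-space counterpart of the estimates of Refs.~\cite{PRER,HR}. The same function of $\eta$ governs the large-weight limit of the two-dimensional blocks \cite{GLLM}.

The region \eqref{eq:Rd} is smaller than one might guess from \eqref{eq:R2}, which includes configurations where $p_2$ and $p_3$ are both spacelike. We show that in every $d\ge3$ the OPE of free field bilinears diverges at generic configurations of this kind, even though all momenta lie in a plane and satisfy \eqref{eq:R2}. More generally, $\cR$ is the largest open subset of $\cP$ where the convergence is exponential in every CFT. For $d\le5$ it is also the largest where the convergence is absolute in every CFT. For $d\ge6$ this last statement remains undecided in one case, that of spacelike $p_2$ and $p_3$.

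Our convergence proof needs neither explicit blocks nor bounds on OPE coefficients. It uses the Ward identities \cite{Coriano,BMS} and the Casimir equation, which was introduced for position-space blocks in Ref.~\cite{DO} and used in momentum space in Ref.~\cite{GMP}. The main observation is that for $p\prec p_1$ the leading part of the Casimir operator is negative definite, while unitarity bounds its eigenvalues from below. Heavy operators are then suppressed like wavefunctions in a classically forbidden region. We make this precise with standard methods for elliptic equations, notably Agmon's auxiliary variable \cite{Agmon62} and exponential weights \cite{Agmon82}.

Section~\ref{sec:blocks} gives our assumptions and the differential equations for the blocks. Section~\ref{sec:conv} proves convergence and derives the rate. Section~\ref{sec:ex} contains the examples that establish optimality. Section~\ref{sec:npt} treats higher-point functions, and we conclude in Section~\ref{sec:concl}. Two estimates are proved in the appendices.

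% =====================================================================
\section{Conformal Blocks in General Dimension}\label{sec:blocks}
% =====================================================================

We use the mostly minus metric and $\tO(p)=\int d^dx\,e^{-ip\cdot x}\cO(x)$. Our assumptions are the usual ones for a unitary Lorentzian CFT \cite{Mack,LM}. The primaries are Wightman fields with finitely many components. The Hilbert space carries a unitary positive-energy representation of the universal cover of the conformal group, and is an orthogonal sum of multiplets labelled by the primaries $\psi$. The generators annihilate the vacuum, are defined on the states created by products of smeared fields, and act on the fields by the standard differential operators. We do not assume that there is an energy-momentum tensor.

The block $W_\psi$ is obtained by inserting the projector $\Pi_\psi$ onto a multiplet between $\tO_3$ and $\tO_2$. We regard it as a vector whose components are labelled by the external spin indices. The letter $C$ denotes constants independent of $\psi$.

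\subsection{Convergence as a Distribution}\label{sec:dist}

Since the projectors are mutually orthogonal, the Cauchy--Schwarz inequality gives
\begin{multline}\label{eq:CS}
\sum_\psi\big|\langle0|\tO_4(f_4)\tO_3(f_3)\,\Pi_\psi\,\tO_2(f_2)\tO_1(f_1)|0\rangle\big|\\
\le\big\|\tO_3(f_3)^\dagger\tO_4(f_4)^\dagger|0\rangle\big\|\;\big\|\tO_2(f_2)\tO_1(f_1)|0\rangle\big\|
\end{multline}
for any test functions $f_j$. We need this in the form of a bound on norms.

Take $p_1,p_2,p_4$ as independent variables, and let $\chi=\chi_1(p_1)\chi_2(p_2)\chi_4(p_4)$ be a smooth cutoff supported in a small box. Choose $f_j=\chi_je^{i\nu_j\cdot p_j}$ with $\nu_j\in\mathbb Z^d$ for $j=1,2,4$, and a fixed $f_3$ equal to 1 near all the resulting values of $p_3$. The terms on the left of \eqref{eq:CS} are then proportional to the Fourier coefficients of $\chi W_\psi$. By temperedness the right side is at most $C(1+|\nu|)^k$ for some $k$. Multiply by $(1+|\nu|)^{-N}$ with $N=k+3d+1$ and sum over $\nu$. Because an $\ell^2$ norm is bounded by the $\ell^1$ norm, we obtain
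\begin{equation}\label{eq:sob}
\sum_\psi\|\chi W_\psi\|_{H^{-N}}<\infty ,
\end{equation}
where $H^{-N}$ is the Sobolev space. This is the only dynamical information we will use.

\subsection{Ward Identities and the Casimir Equation}

The projector $\Pi_\psi$ commutes with the conformal generators, so each block obeys the Ward identities. In momentum space the Lorentz and dilatation generators are differential operators of first order, and the special conformal generators are of second order. We only need their principal symbols, obtained by keeping the highest derivatives and replacing $i\,\partial/\partial p_j$ by a vector $x_j$. These are the classical charges
\begin{equation}\label{eq:ward}
M=\sum_j x_j\wedge p_j,\qquad D=\sum_j x_j\cdot p_j,\qquad
K=\sum_j\big[2(x_j\cdot p_j)\,x_j-x_j^2\,p_j\big].
\end{equation}
The dimensions and spins of the external operators appear only in terms with fewer derivatives, so the symbols are multiples of the identity matrix. Once the momentum-conserving delta function is removed, the $x_j$ are defined only up to a common shift, which does not affect the equations $M=D=K=0$. Fixing the shift by $x_j=0$ corresponds to placing $\cO_j$ at the origin.

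The quadratic Casimir is $\mathcal C=\frac12M_{\mu\nu}M^{\mu\nu}-D^2+\frac12(P\cdot K+K\cdot P)$. On a multiplet with dimension $\Delta$ and $SO(d)$ highest weight $(\ell_1,\ell_2,\dots)$, the operator $L=\frac12\mathcal C+\frac18d^2$ has eigenvalue
\begin{equation}\label{eq:omega}
\omega^2=\tfrac12\big(\Delta-\tfrac d2\big)^2+\tfrac12\sum_i\ell_i(\ell_i+d-2i)\;\ge\;\tfrac12\big(\Delta-\tfrac d2\big)^2 .
\end{equation}
We take $\omega\ge0$. Unitarity implies $|\ell_i|\le\Delta$, so also $\omega\le C(1+\Delta)$. Letting $L$ act on either side of the projector gives
\begin{equation}
L_{12}W_\psi=L_{34}W_\psi=\omega_\psi^2\,W_\psi .
\end{equation}
Here $L_{12}$ is a second-order operator in $p_1$ at fixed $p$ and $p_1'$. Substituting the charges \eqref{eq:ward} of operators 1 and 2 into $\mathcal C$, we find that its symbol is $\frac12Q(x_1-x_2)$, where
\begin{equation}\label{eq:Q}
Q(x)=2(x\cdot p_1)(x\cdot p_2)-x^2\,p_1\cdot p_2 .
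\end{equation}
In the rest frame of $p_1$ this reads
\begin{equation}
Q(x)=p_1^0\Big[p_2^0\big((x^0)^2+\vec x^{\,2}\big)-2x^0\,\vec x\cdot\vec p_2\Big].
\end{equation}
Hence $Q$ is positive definite if $p_2\in V_+$. It is negative definite if $-p_2\in V_+$, that is, if $p\prec p_1$.

% =====================================================================
\section{Exponential Convergence of the OPE}\label{sec:conv}
% =====================================================================

We now prove that every point of $\cR$ has a complex neighborhood $V$, to which all the blocks extend holomorphically, such that
\begin{equation}\label{eq:main}
\sum_\psi e^{\kappa\Delta_\psi}\sup_V|W_\psi|<\infty\qquad\text{for some }\kappa>0 .
\end{equation}
Since the distributional sum of the blocks is $W$, it follows that $W$ is a real-analytic function in $\cR$, and that the OPE converges to it pointwise and may be differentiated term by term.

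We use the following estimate, proved in Appendix~\ref{app:elliptic}. Consider a system of equations for a vector-valued distribution $u(y)$,
\begin{equation}\label{eq:system}
A_a u=0,\qquad L_k u=\omega_k^2\,u,\qquad\omega_k\ge0 .
\end{equation}
The operators are finite in number, with analytic coefficients and real scalar principal symbols. The $A_a$ have order one or two, and the $L_k$ have order two. Suppose that at a point $y_0$ the only real covector satisfying
\begin{equation}\label{eq:char}
\sigma(A_a)=0\ \text{ for all }a,\qquad\sigma(L_k)\ge0\ \text{ for all }k
\end{equation}
is zero, where $\sigma$ denotes the symbol. Fix $N\ge0$ and a cutoff $\chi$ equal to 1 near $y_0$. Then every solution extends holomorphically to a complex neighborhood $V$ of $y_0$, and
\begin{equation}\label{eq:elliptic}
\sup_V|u|\le C\,e^{-\kappa\sum_k\omega_k}\,\|\chi u\|_{H^{-N}},
\end{equation}
where $V$, $C$ and $\kappa>0$ are independent of $u$ and of the $\omega_k$.

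We take the $A_a$ to be the Ward identities and the $L_k$ to be Casimir operators. In view of \eqref{eq:sob} and \eqref{eq:omega}, the bound \eqref{eq:main} follows once we show that \eqref{eq:char} forces all the $x_j$ to be equal.

\subsection{Three or More Dimensions}\label{sec:d3}

By Hermitian conjugation we may assume $p\prec p_1$. Then $Q$ is negative definite, and $\sigma(L_{12})\ge0$ gives $x_1=x_2$. Set $x_3=0$, $x_1=x_2=a$ and $x_4=b$. The equations $M=D=K=0$ become
\begin{equation}\label{eq:3pt}
\begin{gathered}
a\wedge p=b\wedge p_1',\qquad a\cdot p=b\cdot p_1',\\
2(a\cdot p)\,a-a^2p=2(b\cdot p_1')\,b-b^2p_1' .
\end{gathered}
\end{equation}
In terms of Dirac matrices these are
\begin{equation}\label{eq:cliff}
\slashed a\,\slashed p=\slashed b\,\slashed p_1',\qquad
\slashed a\,\slashed p\,\slashed a=\slashed b\,\slashed p_1'\,\slashed b .
\end{equation}
Recall that $\slashed v$ is invertible exactly when $v^2\ne0$. There are three cases.
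\begin{itemize}
\item If $a^2\ne0$, then $\slashed a\,\slashed p$ is invertible, and \eqref{eq:cliff} gives $a=b$.
\item If $a=0$, the first equation in \eqref{eq:cliff} gives $b=0$.
\item If $a$ is null and nonzero, then $\slashed b\,\slashed p_1'$ is not invertible, so $b^2=0$. The last equation in \eqref{eq:3pt} becomes $(a\cdot p)(a-b)=0$. Since $p$ is timelike, $a\cdot p\ne0$.
\end{itemize}
In every case $a=b$. As $p_1'-p=p_3$, the first equation in \eqref{eq:cliff} now reads $\slashed a\,\slashed p_3=0$. Since $p_3^2\ne0$, we get $a=b=0$. This proves \eqref{eq:main} for $d\ge3$.

Equations \eqref{eq:3pt} are also the symbol equations for the Ward identities of a 3-point function. So the same argument, with no $L_k$, shows that 3-point functions are analytic when the outer momenta are timelike and the middle one is not null. A block is a product of two 3-point functions contracted with an inverse 2-point function \cite{GLLM}. Each individual $W_\psi$ is therefore analytic throughout $\cP$.

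\subsection{Two Dimensions}

For $d=2$ we write $p\cdot x=p_+x^++p_-x^-$, and the conformal algebra splits into two chiral parts. The Ward identities of the $+$ part have symbols $\sum_jx_j^+p_{j+}$ and $\sum_j(x_j^+)^2p_{j+}$. Its Casimir, shifted by $\frac14$, has eigenvalue $(h-\frac12)^2$. Acting on the two pairs of operators, it has symbols
\begin{equation}
(x_1^+-x_2^+)^2\,p_{1+}p_{2+},\qquad(x_3^+-x_4^+)^2\,p_{3+}p_{4+}.
\end{equation}
We take these two operators and their counterparts for the $-$ part as the $L_k$.

Suppose $p_+<p_{1+}$. Then $p_{2+}<0$, so $x_1^+=x_2^+=a$. With $x_3^+=0$ and $x_4^+=b$, the Ward identities give $a\,p_+=b\,p'_{1+}$ and $a^2p_+=b^2p'_{1+}$. These imply $a=b$ and then $a\,p_{3+}=0$, so all the $x_j^+$ vanish. The case $p_+<p'_{1+}$ is the same with the pairs exchanged. The $-$ components are treated independently in the same way. Since $|h-\frac12|+|\bar h-\frac12|\ge\Delta-1$, this proves \eqref{eq:main} in the whole region \eqref{eq:R2}.

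\subsection{The Rate of Convergence}

To obtain an explicit exponent for $d\ge3$ we use the higher Casimirs as well. Fix $p\prec p_1$ and $0<\kappa<-\log\rho$. In Appendix~\ref{app:rate} we show that there are a compact set $\cK\subset p+V_+$ and a constant $C$ such that
\begin{equation}\label{eq:decay}
|u(p_1)|\le C\,e^{-\kappa\Delta}\sup_{\cK}|u| .
\end{equation}
This holds for every smooth function $u$ on $p+V_+$ that satisfies, in the pair $(12)$, all the Casimir equations of a unitary multiplet of dimension $\Delta$.

Apply this to $W_\psi$ at fixed $p$ and $p_1'$. The supremum is over a compact subset of $\cR$, so it is summable over $\psi$ by \eqref{eq:main}. This proves \eqref{eq:rate} when $\rho'=1$, and the case $\rho=1$ follows by conjugation. If both $\rho$ and $\rho'$ are less than 1, we apply \eqref{eq:decay} first in $p_1$ and then in $p_1'$, obtaining
\begin{equation}
|W_\psi|\le C\,e^{-(\kappa+\kappa')\Delta_\psi}\sup_{\cK\times\cK'}|W_\psi|
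\end{equation}
for $0<\kappa'<-\log\rho'$. The supremum is again summable, which completes the proof of \eqref{eq:rate}.

% =====================================================================
\section{Examples}\label{sec:ex}
% =====================================================================

The examples in this section establish two statements. First, when $p_1'=p_1$ the exponent in \eqref{eq:rate} cannot be increased. Second, in every nonempty open set $U\subset\cP\setminus\cR$ there is a point where the OPE of some correlator fails to converge absolutely. The second statement has one possible exception, $d\ge6$ with $p_2$ and $p_3$ spacelike, where we show only that exponential convergence fails.

Until Section~\ref{sec:ex2d} we take $d\ge3$. We choose the frame and units so that $p=(1,\vec0)$, and write null vectors as $n=(1,\hat n)$. Let $\phi_0,\phi_1,\phi_2$ be independent generalized free scalars of dimensions $\delta_j$. Their 2-point functions are $G_j(k)\propto(k^2)^{\delta_j-d/2}$ for $k\in V_+$, or $G_j(k)\propto\Theta(k^0)\delta(k^2)$ for a free field, $\delta_j=\frac{d-2}2$. The first two examples use
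\begin{equation}
\cO_1=\cO_4=\phi_0\phi_1,\qquad\cO_2=\cO_3=\phi_0\phi_2 .
\end{equation}
If $p_2$ is outside the closed forward cone, $\cO_2$ must absorb the $\phi_0$ created by $\cO_1$. The intermediate states then contain one $\phi_1$ of momentum $k$ and one $\phi_2$ of momentum $p-k$. By Wick's theorem
\begin{equation}\label{eq:wick}
W_\psi=\langle F_{p_1'},\Pi_\psi F_{p_1}\rangle,\qquad F_{p_1}(k)=G_0(p_1-k),
\end{equation}
where the inner product uses the measure $G_1(k)G_2(p-k)\,d^dk/(2\pi)^d$. The exchanged primaries are bilinears in $\phi_1$ and $\phi_2$. A bilinear with $m$ derivatives has wavefunctions that are polynomials in $k$ of degree at most $m$.

\subsection{Saturation of the Rate}

Take $\phi_1$ free, $\delta_2=\frac d2$, $\delta_0=\frac{d-1}2$, and $p\prec p_1=p_1'$. Then $k=\frac12\zeta n$ with $0\le\zeta\le1$, the measure is proportional to $\zeta^{d-3}d\zeta\,d\hat n$, and
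\begin{equation}
F_{p_1}\propto(p_1^2-\zeta\,n\cdot p_1)^{-1/2}.
\end{equation}
The branch point is at $\zeta=p_1^2/(n\cdot p_1)$. Its minimum over $\hat n$ is $p_1^0-|\vec p_1|=1/\eta$.

At fixed $\hat n$, expand $F_{p_1}$ in the orthonormal Jacobi polynomials for the weight $\zeta^{d-3}$ on $[0,1]$, with coefficients $c_m(\hat n)$. Removing the multiplets with fewer than $m$ derivatives subtracts from $F_{p_1}$ a polynomial of degree less than $m$, which does not change $c_m$. The blocks are squared norms, so
\begin{equation}
\int d\hat n\,|c_m(\hat n)|^2\le C\sum_{\Delta_\psi\ge d-1+m}W_\psi .
\end{equation}
If $\sum_\psi e^{\kappa\Delta_\psi}W_\psi$ is finite for some $\kappa>0$, then $\sum_me^{\kappa m}|c_m(\hat n)|^2$ is finite for almost every $\hat n$.

On the other hand, the decay of Jacobi coefficients is fixed by the largest ellipse with foci 0 and 1 in which the function is holomorphic \cite[Theorem~9.1.1]{Szego}. For a branch point at $\zeta=1/b>1$ this gives
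\begin{equation}
\limsup_{m\to\infty}|c_m|^{1/m}=\frac{b}{(1+\sqrt{1-b})^2}.
\end{equation}
Choosing directions for which $b$ approaches $\eta$, we find $\kappa\le-\log\rho^2$. The exponent in \eqref{eq:rate} is therefore optimal at every forward configuration in $\cR$.

\subsection{Free Field Theory at Spacelike Momenta}

Now take all three fields free, with $p_2$ and $p_3$ spacelike. Then $k=\frac12n$, and the wavefunctions live on the sphere $S^{d-2}$. There is one primary for each spin $\ell\ge0$, with $\Delta=d-2+\ell$ \cite{FF,Dolan}. For $\ell\ge1$ it is a conserved current, and for every $\ell$ its wavefunctions are the spherical harmonics of degree $\ell$. We have
\begin{equation}
F_{p_1}\propto\delta(\hat n\cdot\hat p_1-\cos\vartheta),\qquad
\cos\vartheta=\frac{p_1^0-p_1^2}{|\vec p_1|}.
\end{equation}
Spacelike $p_2$ means $p_1^0-|\vec p_1|<1<p_1^0+|\vec p_1|$, which is equivalent to $0<\vartheta<\pi$. Define $\vartheta'$ in the same way from $p_1'$, and let $\theta$ be the angle between $\vec p_1$ and $\vec p_1{}'$. The addition theorem for spherical harmonics gives
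\begin{equation}\label{eq:free}
W_\ell=\mathcal N\,d_\ell\,\widehat C_\ell(\cos\vartheta)\,\widehat C_\ell(\cos\vartheta')\,\widehat C_\ell(\cos\theta).
\end{equation}
Here $\mathcal N>0$ is independent of $\ell$, and $d_\ell\sim\text{const}\cdot\ell^{2\alpha}$ is the number of harmonics, with $\alpha=\frac{d-3}2$. The Gegenbauer polynomial $\widehat C_\ell\propto C^\alpha_\ell$ is normalized by $\widehat C_\ell(1)=1$, and is the Chebyshev polynomial for $d=3$. For $0<\theta<\pi$ it obeys \cite[Theorem~8.21.8]{Szego}
\begin{equation}\label{eq:darboux}
\widehat C_\ell(\cos\theta)=c(\theta)\,\ell^{-\alpha}\Big[\cos\big((\ell+\alpha)\theta-\tfrac{\pi\alpha}2\big)+O(1/\ell)\Big],\qquad c(\theta)>0 .
\end{equation}

Suppose that $\vartheta,\vartheta',\theta,\pi$ are rationally independent, as they are at almost every point. By equidistribution, the three cosines exceed $\frac12$ simultaneously for a set of spins of positive density. For all large $\ell$ in this set
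\begin{equation}
|W_\ell|\ge c\,\ell^{-(d-3)/2},\qquad c>0 .
\end{equation}
Thus the convergence is not exponential in any $d$, the series is not absolutely convergent for $d\le5$, and it diverges for $d=3$.

At $\theta=\pi$ the last factor in \eqref{eq:free} is $(-1)^\ell$. For generic $\vartheta$ and $\vartheta'$ the terms then do not tend to zero in any $d\ge3$. In this configuration all momenta lie in a plane, with $\vec p_1$ and $\vec p_1{}'$ pointing in opposite directions. One lightcone component of $p$ is smaller than that of $p_1$, and the other is smaller than that of $p_1'$. So \eqref{eq:R2} holds, and yet the OPE diverges.

\subsection{Generalized Free Fields at Timelike Momenta}

Up to Hermitian conjugation, the remaining case is an open set $U$ on which $p_2\in V_+$, while $-p_3$ is either spacelike or in $V_+$. We take $\phi_0$ free, $\delta_1=\delta_2=\frac d2$, and
\begin{equation}
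\cO_1=\phi_1,\qquad\cO_2=\phi_2,\qquad\cO_3=\phi_0\phi_2,\qquad\cO_4=\phi_0\phi_1 .
\end{equation}
In the diamond $0\prec p_1\prec p$ the correlator is $W\propto G_0(p_1'-p_1)$. As a function of $p_1$, this is a delta function on the past light cone $S$ of $p_1'$. We show that this singularity spoils absolute convergence even at points away from $S$.

Suppose that the expansions of this correlator and of its Hermitian conjugate both converge absolutely everywhere in $U$. The blocks are continuous, so by Baire's theorem we can shrink $U$ until $\sum_\psi|W_\psi|$ is bounded on it for both. The distribution
\begin{equation}
v=\sum_\psi\cos(\omega_\psi t)\,W_\psi
\end{equation}
is then a bounded function on $\mathbb R\times U$. It is defined for all momenta by \eqref{eq:sob}. It depends smoothly on $t$, since powers of $\omega_\psi^2$ can be traded for $L_{12}$ acting on the test function. It solves
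\begin{equation}
(\partial_t^2+L_{12})\,v=0,\qquad v|_{t=0}=W,\qquad\partial_tv|_{t=0}=0 .
\end{equation}
In the diamond $Q$ is positive definite. This is therefore a wave equation in $(t,p_1)$, with inverse metric $\frac12Q$ and with $p$ and $p_1'$ as smooth parameters.

We use two standard facts about such equations. First, near a smooth point of $S$ and for small $t$, the solution is unique and is given by the progressing wave expansion \cite[Chapter~VI]{CH},
\begin{equation}
v=c_+\,\delta(r-t)+c_-\,\delta(r+t)+\text{bounded},
\end{equation}
where $r$ is the signed distance from $S$ and the $c_\pm$ are smooth and nonzero. So $v$ is not microlocally $L^2$ in the directions conormal to these fronts. Second, microlocal Sobolev regularity of a solution is constant along null bicharacteristics \cite[Theorem~26.1.4]{Hormander}. It follows that $v$ is unbounded, at some time, near every point of a geodesic that leaves $S$ orthogonally and stays in the diamond. We have a contradiction if one such geodesic reaches $U$.

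Write $k$ for the running value of $p_1$, and $l=p-k$. Hamilton's equations for $\frac12Q$ are
\begin{equation}\label{eq:hamilton}
\dot k=(x\cdot l)\,k+(x\cdot k)\,l-(k\cdot l)\,x,\qquad
\dot x=(x\cdot k-x\cdot l)\,x+\tfrac12x^2\,(l-k).
\end{equation}
Given $n$, let $k_\perp$ be the part of $\vec k$ orthogonal to $\hat n$. Set $z=n\cdot k$, and for $0<z<1$ define
\begin{equation}\label{eq:invariants}
f=\frac{k_\perp}{\sqrt{z(1-z)}},\qquad\mu_1=\frac{k^2}{z},\qquad\mu_2=\frac{l^2}{1-z}.
\end{equation}
These satisfy $\mu_1+\mu_2+|f|^2=1$ identically. Substitution shows that \eqref{eq:hamilton} is solved by
\begin{equation}
x=\frac{n}{\sqrt{z(1-z)}},\qquad\dot z=2\sqrt{z(1-z)},\qquad n,\,f,\,\mu_1,\,\mu_2\ \text{constant}.
\end{equation}
There is one such geodesic through $p_1$ for each $n$. Along it $z$ takes every value in $(0,1)$, and it stays in the diamond because $\mu_1,\mu_2>0$.

Fix a point of $U$. From now on unprimed quantities are evaluated at $k=p_1$, and primed ones at $k=p_1'$. Choose $\hat n$ to maximize
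\begin{equation}
2\arcsin\sqrt{z}-2\arcsin\sqrt{z'}
\end{equation}
on the part of the sphere where $z'\le1$. If $-p_3\in V_+$, then $z'<1$ on the whole sphere. If $p_3$ is spacelike, this part is a cap, and the maximum is in its interior because the inward derivative at the edge is $+\infty$. In both cases the gradient vanishes at the maximum. The gradient equals $f'-f$, so $f=f'$.

Follow the geodesic with this $n$ from $p_1$ to the point $k_*$ where $n\cdot k_*=z'$. There $k_{*\perp}=p'_{1\perp}$, and hence
\begin{equation}
p_1'-k_*=s\,n,\qquad2s=\mu_1'-\mu_1=\mu_2-\mu_2' .
\end{equation}
If $s>0$, then $k_*$ lies on $S$, and the geodesic is orthogonal to $S$ because the conormal there is $n\propto x$. For spacelike $p_3$ we have $\mu_2'<0<\mu_2$, so $s>0$ automatically. For $-p_3\in V_+$ we can arrange $s\ne0$ by a small shift of $p_1'$ along $n$, which changes neither $z'$ nor $f'$. If then $s<0$, we exchange the roles of $p_1$ and $p_1'$ and use the conjugate correlator. In all cases we reach the contradiction, so absolute convergence fails somewhere in $U$.

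\subsection{The Free Boson in Two Dimensions}\label{sec:ex2d}

For $d=2$, Ref.~\cite{GLLM} found divergence outside \eqref{eq:R2}, in generalized free field theory for timelike momenta and numerically in the Ising model. A small variation on the first of those examples covers all of $\cP\setminus\cR$.

By parity we may assume $p_+>\max(p_{1+},p'_{1+})$. Take all four operators to be $J\overline T$, where $J$ is the chiral current of a free boson and $\overline T$ is the energy-momentum tensor of the opposite chirality. Consider the exchange of $[JJ]_m\overline T$, with weights $(2+m,2)$ and $m$ even. The block factorizes. Its $-$ factor is independent of $m$. It is nonzero, because the hypergeometric function in the 3-point function of Ref.~\cite{GLLM} reduces for $\langle\overline T\,\overline T\,\overline T\rangle$ to ${}_2F_1(-1,2;4;z)=1-z/2$ with $0<z<1$.

Up to a nonzero factor independent of $m$, the $+$ factor is $e_m(\cos\vartheta)\,e_m(\cos\vartheta')$. Here $e_m\propto C_m^{3/2}$ are the orthonormal Gegenbauer polynomials, $\cos\vartheta=1-2p_{1+}/p_+$, and $\cos\vartheta'=1-2p'_{1+}/p_+$. By \eqref{eq:darboux} with $\alpha=\frac32$, the $e_m$ oscillate with asymptotically constant amplitude. The terms therefore do not tend to zero at almost every point.

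% =====================================================================
\section{Higher-Point Functions}\label{sec:npt}
% =====================================================================

The argument of Section~\ref{sec:d3} extends to $n$-point functions. Let $q_k=p_1+\dots+p_k\in V_+$ be the momentum flowing after the $k$th operator, for $k<n$, and suppose that no $p_j$ is null. Inserting $\Pi_{\psi_k}$ after the $k$th operator for each $k=2,\dots,n-2$ defines the blocks $W_{\psi_2\cdots\psi_{n-2}}$. We show that their sum converges absolutely and exponentially, to a real-analytic function, provided that
\begin{equation}\label{eq:Rn}
q_k\prec q_{k-1}\quad\text{or}\quad q_k\prec q_{k+1}\qquad\text{for each }k=2,\dots,n-2 .
\end{equation}

For $n\ge5$ some fields stand between two projectors, and \eqref{eq:CS} is not available. We replace it by two additional assumptions. The first is polynomial energy bounds. The smeared fields are defined, and transform covariantly, on the common domain of all powers of the conformal Hamiltonian $H$. For each $a$ there is a $b$ such that $\|(1+H)^a\cO(f)(1+H)^{-b}\|$ is bounded by a Schwartz seminorm of $f$. The second assumption is that $\sum_\psi e^{-\beta\Delta_\psi}$ is finite for all $\beta>0$.

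The projectors commute with $H$. The first assumption therefore implies that the sums of blocks with all $\Delta_{\psi_k}\le\Delta_*$ converge to the correlator as distributions when $\Delta_*\to\infty$. With the Fourier argument of Section~\ref{sec:dist}, it also gives $\|\chi W_{\psi_2\cdots\psi_{n-2}}\|_{H^{-N}}\le C$ for all blocks at once.

It remains to check \eqref{eq:char}, with one Casimir for each projector. Let $j$ be the first index in $\{2,\dots,n-2\}$ for which $q_j\prec q_{j-1}$ fails, or $j=n-1$ if there is none. By \eqref{eq:Rn} and induction,
\begin{equation}
q_{j-1}\prec\dots\prec q_2\prec q_1,\qquad q_j\prec q_{j+1}\prec\dots\prec q_{n-1}.
\end{equation}
For $k<j$, let the $k$th Casimir act on the first $k$ operators. When $x_1=\dots=x_{k-1}$, its symbol is $\frac12Q(x_1-x_k)$ with the momenta $q_{k-1}$ and $p_k$, which is negative definite. Taking $k=2,3,\dots$ in turn gives $x_1=\dots=x_{j-1}$. Letting the other Casimirs act to the left gives $x_{j+1}=\dots=x_n$ in the same way. With $x_j=0$, the Ward identities reduce to \eqref{eq:3pt} with $q_{j-1},q_j$ in place of $p,p_1'$. Since $p_j^2\ne0$, all the $x_i$ vanish.

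The estimate \eqref{eq:elliptic} now gives, for some $\kappa>0$,
\begin{equation}
\sup_V|W_{\psi_2\cdots\psi_{n-2}}|\le C\,e^{-\kappa(\Delta_{\psi_2}+\dots+\Delta_{\psi_{n-2}})} .
\end{equation}
By the second assumption this remains summable after multiplying by $e^{\frac\kappa2\sum_k\Delta_{\psi_k}}$, which proves the claim.

% =====================================================================
\section{Conclusions}\label{sec:concl}
% =====================================================================

We have determined the region in which the momentum-space OPE of 4-point functions converges exponentially in every unitary CFT. It is given by \eqref{eq:R2} for $d=2$ and by \eqref{eq:Rd} for $d\ge3$, whatever the dimensions and spins of the external operators. The Wightman function is real analytic there, and for $d\ge3$ the truncation error is controlled by \eqref{eq:rate}. The two-dimensional region is larger because each chirality has its own Casimir, and the two can be suppressed by different pairs of operators.

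Several questions remain. For $d\ge6$ and spacelike $p_2$ and $p_3$, the free field series \eqref{eq:free} converges absolutely at generic angles, and we do not know whether this is true of every CFT. We have shown that the rate \eqref{eq:rate} is optimal only in forward kinematics, and it may improve at nonzero scattering angle. It would also be desirable to remove the additional assumptions of Section~\ref{sec:npt}.

Finally, the bootstrap equation of Ref.~\cite{GLLM} involves arbitrarily large timelike $p$, so it extends beyond $\cR$ in any dimension. Our examples show that it cannot rely on absolute pointwise convergence there.

\appendix

% =====================================================================
\section{An Elliptic Estimate}\label{app:elliptic}
% =====================================================================

Here we prove \eqref{eq:elliptic}. Following Ref.~\cite{Agmon62}, we trade each eigenvalue for a new variable $t_k$ and set
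\begin{equation}\label{eq:lift}
v(y,t)=u(y)\,e^{i\sum_k\omega_kt_k}.
\end{equation}
This is annihilated by the operators $A_a$ and $L_k+\partial_{t_k}^2$, which do not depend on the $\omega_k$. Call these operators $B_b$, and let $o_b\in\{1,2\}$ be their orders. The symbol of $L_k+\partial_{t_k}^2$ is $\sigma(L_k)-\tau_k^2$, where $\tau_k$ is conjugate to $t_k$. A common real zero of all the symbols at $y_0$ therefore satisfies \eqref{eq:char}. Its $y$ components vanish by assumption, and then so do the $\tau_k$.

It follows that the fourth-order operator
\begin{equation}
E=\sum_b(B_b^\dagger B_b)^{2/o_b},
\end{equation}
where $\dagger$ is the formal adjoint, is elliptic on $\Omega=\mathcal B\times\{|t_k|<1\}$ for a small ball $\mathcal B$ around $y_0$. We take $\mathcal B$ small enough that $\chi=1$ on it. The coefficients of $E$ are analytic, so every distributional solution of $Ev=0$ in $\Omega$ is smooth, and in fact real analytic \cite{MN}.

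We need this analyticity to be uniform. The solutions in $H^{-N}(\Omega)$ form a Banach space $X$. It is the union over $m\in\mathbb N$ of the sets
\begin{equation}
X_m=\big\{v\in X:\ |\partial^\gamma v(y_0,0)|\le m^{|\gamma|+1}\gamma!\ \text{ for all multi-indices }\gamma\big\}.
\end{equation}
These sets are convex and symmetric. They are closed, because interior elliptic estimates make each $\partial^\gamma v(y_0,0)$ continuous on $X$. By Baire's theorem one of them contains a ball around the origin. For this $m$,
\begin{equation}
|\partial^\gamma v(y_0,0)|\le C\,m^{|\gamma|}\gamma!\,\|v\|_{H^{-N}(\Omega)}\qquad\text{for all }v\in X .
\end{equation}
Choose $\kappa\le1/(2m)$ so small that the real points of the closed polydisc of radius $\kappa$ around $(y_0,0)$ lie in $\Omega$. On this polydisc the Taylor series of $v$ converges, extends $v$, and is bounded by $C\|v\|_{H^{-N}(\Omega)}$.

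For the function \eqref{eq:lift} we have $\|v\|_{H^{-N}(\Omega)}\le C\|\chi u\|_{H^{-N}}$ uniformly in the $\omega_k$, since the exponential has a fixed $L^2$ norm on $\{|t_k|<1\}$. Evaluating the extension at $t_k=-i\kappa$ gives
\begin{equation}
e^{\kappa\sum_k\omega_k}\,|u(y)|\le C\,\|\chi u\|_{H^{-N}}
\end{equation}
for all $y$ in a fixed complex polydisc around $y_0$. This is \eqref{eq:elliptic}.

% =====================================================================
\section{Asymptotic Bound from the Higher Casimirs}\label{app:rate}
% =====================================================================

To prove \eqref{eq:decay}, we first derive a differential equation that involves $\Delta$ but not the spin. We then estimate its solutions with an exponential weight, in the manner of Ref.~\cite{Agmon82}. The claim is trivial for bounded $\Delta$, so we take $\hbar=(\Delta-\frac d2)^{-1}$ to be small and positive.

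\subsection{A Spin-Independent Casimir Equation}

The conformal algebra has rank $r=\lfloor d/2\rfloor+1$. By the Harish-Chandra isomorphism \cite[Chapter~V]{Knapp}, there are Casimirs $Z_k$ of degree $2k$, with $Z_0=1$, whose eigenvalues are the elementary symmetric polynomials in the $r$ numbers $(\Delta-\frac d2)^2$ and $(\ell_i+\frac d2-i)^2$. One of these numbers is $\hbar^{-2}$, so
\begin{equation}\label{eq:HC}
\sum_{k=0}^r(-\hbar^2)^kZ_k\,u=0 .
\end{equation}
The $Z_k$ commute with translations, so they act on $p_1$ at fixed $p$. They also commute with dilatations, so each monomial in them contains equally many factors of $P$ and $K$. Hence $Z_k$ is a differential operator of order at most $2k$. Its symbol of that order is scalar, and is given by its top-degree part evaluated on the classical charges. That part is a coefficient of the characteristic polynomial in the vector representation.

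To compute it, use coordinates $(X^+,X^-,X^\mu)$ on $\mathbb R^{2,d}$ with norm $-X^+X^-+X^\mu X_\mu$. The classical charges of the pair are the components of the bivector
\begin{equation}
\mathcal J=X_1\wedge Y_1+X_2\wedge Y_2,\qquad X_j=(1,x_j^2,x_j),\qquad Y_j=(0,\,2x_j\cdot p_j,\,p_j).
\end{equation}
With $x=x_1-x_2$, the nonzero inner products are
\begin{equation}
X_1\cdot X_2=-\tfrac12x^2,\quad X_1\cdot Y_2=x\cdot p_2,\quad X_2\cdot Y_1=-x\cdot p_1,\quad Y_i\cdot Y_j=p_i\cdot p_j .
\end{equation}
Since $\mathcal J$ has rank at most 4, the symbol of $Z_k$ vanishes for $k\ge3$. The symbol of $Z_1$ is $\frac12\mathcal J_{AB}\mathcal J^{AB}=Q$. The symbol of $Z_2$ is the Gram determinant of $X_1,Y_1,X_2,Y_2$, which equals $\frac14[Q^2-(x^2)^2p_1^2p_2^2]$. Replacing $i\hbar\,\partial/\partial p_1$ by $x$, the leading semiclassical symbol of \eqref{eq:HC} is therefore
\begin{equation}
\big(1-\tfrac12Q\big)^2-\tfrac14(x^2)^2p_1^2p_2^2=\prod_{\epsilon=\pm1}\big[1+g_\epsilon(x)\big].
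\end{equation}
Here, with $q=-p_2\in V_+$,
\begin{equation}\label{eq:g}
g_\epsilon(x)=(x\cdot p_1)(x\cdot q)-\tfrac12x^2\Big(p_1\cdot q+\epsilon\sqrt{p_1^2q^2}\Big).
\end{equation}
In lightcone coordinates for a plane containing $p_1$ and $q$, where $x^2=x^+x^--|x_\perp|^2$, this becomes
\begin{equation}
g_\epsilon(x)=\big(\sqrt{p_{1+}q_+}\,x^+-\epsilon\sqrt{p_{1-}q_-}\,x^-\big)^2
+\tfrac12\Big(p_1\cdot q+\epsilon\sqrt{p_1^2q^2}\Big)|x_\perp|^2 .
\end{equation}
Both quadratic forms are nonnegative, because $p_1\cdot q\ge\sqrt{p_1^2q^2}$.

\subsection{The Exponential Weight}

Take $p=(1,\vec0)$, and define $\beta_+\ge\beta_->0$ on $p+V_+$ by
\begin{equation}
a_\pm=p_1^0\pm|\vec p_1|=\cosh^2(\beta_\pm/2).
\end{equation}
Then $\eta=1/a_-$ and $\rho=e^{-\beta_-}$. For $\vec p_1\ne0$ the gradient of $a_\pm$ is a null vector $n$ with $n\cdot p_1=a_\pm$ and $n\cdot q=a_\pm-1$. By \eqref{eq:g} we have $g_\epsilon(da_\pm)=a_\pm(a_\pm-1)$, and so
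\begin{equation}
g_\epsilon(d\beta_\pm)=1 .
\end{equation}

Let $\beta_\pm^*$ be the values at the point $p_1^*$ where we want to bound $u$, and choose $R$ with $\kappa<R<\beta_-^*$. The function
\begin{equation}
\varphi_0=\max\Big(0,\;R-\max_\pm|\beta_\pm-\beta_\pm^*|\Big)
\end{equation}
is Lipschitz, has compact support in $p+V_+$, and obeys $g_\epsilon(d\varphi_0)\le1$ almost everywhere. The forms $g_\epsilon$ are convex in $x$ and continuous in $p_1$. Mollifying $\varphi_0$ and multiplying by a constant slightly less than 1 therefore gives a smooth function $\varphi$, compactly supported in $p+V_+$, such that
\begin{equation}
g_\epsilon(d\varphi)<1\ \text{ everywhere},\qquad\varphi>\kappa\ \text{ on a ball }\mathcal B\text{ around }p_1^* .
\end{equation}

Set $w=e^{\varphi/\hbar}u$. Conjugating \eqref{eq:HC} and $\hbar^2(\omega^2-L_{12})u=0$ by $e^{\varphi/\hbar}$ gives two equations $Aw=0$ and $A'w=0$. Their leading semiclassical symbols are
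\begin{equation}
\sigma(A)=\prod_{\epsilon=\pm1}\big[1+g_\epsilon(x-i\,d\varphi)\big],\qquad
\sigma(A')=\hbar^2\omega^2-\tfrac12Q(x-i\,d\varphi).
\end{equation}
For real $x$, each factor of $\sigma(A)$ has real part $1+g_\epsilon(x)-g_\epsilon(d\varphi)>0$, so $\sigma(A)$ never vanishes. Also $Q$ is negative definite, and $\hbar\omega$ is bounded by unitarity. On compact sets of $p_1$ we thus have $|\sigma(A')|\ge c|x|^2$ for $|x|\ge R_0$, with $c>0$ and $R_0$ independent of the multiplet.

Let $\chi(p_1)$ be a cutoff equal to 1 on the support of $\varphi$, and let $\cK\subset p+V_+$ be a compact neighborhood of the support of $\chi$. Let $\gamma(x)$ be a compactly supported cutoff equal to 1 for $|x|\le R_0$. Quantize the symbols $\chi\gamma/\sigma(A)$ and $\chi(1-\gamma)/\sigma(A')$ as semiclassical operators $B$ and $B'$ with kernels supported in $\cK\times\cK$. The composition and $L^2$ boundedness theorems of the semiclassical calculus \cite[Chapter~4]{Zworski} give $BA+B'A'=\chi+O(\hbar)$ in operator norm on $L^2(\cK)$, uniformly in the bounded parameter $\hbar\omega$. Hence
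\begin{equation}
\|\chi w\|_{L^2}\le C\hbar\,\|w\|_{L^2(\cK)}\le C\hbar\,\big(\|\chi w\|_{L^2}+\|u\|_{L^2(\cK)}\big),
\end{equation}
where we used that $w=u$ wherever $\chi\ne1$. For small $\hbar$ the first term on the right can be absorbed, and we obtain
\begin{equation}
\|u\|_{L^2(\mathcal B)}\le e^{-\kappa/\hbar}\,\|u\|_{L^2(\cK)} .
\end{equation}

Finally, since $Q$ is negative definite, \eqref{eq:elliptic} applies to the single equation $L_{12}u=\omega^2u$ in the variable $p_1$. With $N=0$ it gives $|u(p_1^*)|\le C\|u\|_{L^2(\mathcal B)}$. Together with the previous inequality, this proves \eqref{eq:decay}.

\end{document}
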